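\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\mathcal O^\beta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Propagation at the vertex: a short proof]
{A short proof of propagation of CR extendibility at the vertex of a sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baracco and Pinton that CR
extendibility propagates to the vertex of an analytic sector of angle
$\alpha>\frac1k$ contained in a generic manifold $M$. The proof rests on one
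integral formula in an ordinary H\"older space. It needs no hypothesis on the
weighted vanishing order of $M$, only that $M$ be of class $C^{k-1,1}$.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Hanges and Treves \cite{HT83}, holomorphic extendibility
propagates along a complex curve contained in a CR manifold $M$. Tumanov
\cite{T94} obtains propagation of CR extendibility by deforming analytic
discs, and Zaitsev and Zampieri \cite{ZZ04} adapt his method to discs with a
corner. Baracco and Pinton \cite{BP10} treat corners of small opening
$\alpha\pi$. They prove that extendibility reaches the vertex if $M$ has
weighted vanishing order $\geq k$ there and $\alpha>\frac1k$. For
$\alpha<\frac1k$ they exhibit a hypersurface, the graph of a homogeneous
function of degree $k$, for which extendibility across it does not reach the
vertex.

The proof in \cite{BP10} solves Bishop's equation over the singular sector in
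special spaces $\mathcal F^{2,\alpha}$, shows that the normal component of the
solution is $C^{1,\gamma}$, and differentiates it in a deformation parameter.
It then approximates the singular disc by smooth ones, with $C^1$ convergence
of the normal components. Propagation in the interior of the sector is quoted
from \cite{T94}. For hypersurfaces, Pinton \cite{P13} later replaces the $C^1$
convergence by dominated convergence, and keeps the analysis of the singular
disc and of its deformation.

Here no deformation of the singular disc is analyzed. We round off the CR
component of the sector and leave its other component untouched. The resulting
disc is only \emph{almost} attached to $M$. We compare it with a smooth disc
attached to a bumped copy of $M$. The difference of the two solves a
\emph{linear} boundary problem, so its radial derivative is an explicit
integral: the contribution of the bump, plus an error. The error tends to zero
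because $|\theta|^{k\alpha-2}$ is integrable. Interior propagation is the case
of zero error, so one proposition serves for both.

Several ingredients are borrowed. The bump, the matrix $G$ with its integral
formula, and the sweeping of a manifold by radii of discs are Tumanov's
\cite{T94}; we apply the formula to a finite difference of discs instead of an
infinitesimal deformation. The rounding is that of \cite{BP10} (see also
\cite{BZ05}), and the use of dominated convergence is in \cite{P13}. The only
substantial results we quote are the theorems of Privalov and of
Baouendi--Treves.

We now fix the terminology. Let $M\subset\C^n$ be generic of codimension $d$.
Near $p=0\in M$ we write it as
$$
\rho:=y-h(x,w)=0,\qquad (z,w)\in\C^d\times\C^{n-d},\quad z=x+iy,
$$
with $h(0)=0$ and $dh(0)=0$. Let $\Delta$ be the unit disc. As in \cite{BP10},
an \emph{analytic sector of angle $\alpha$ with vertex $p$} is a continuous map
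$A:\bar\Delta\to M$, holomorphic in $\Delta$, with $A(1)=p$, whose
$w$-component is $(1-\tau)^\alpha w_o$ for some $w_o\neq0$. We write $C^{2+}$
for ``$C^{2,\gamma}$ for some $\gamma>0$''. A manifold $M'$ \emph{has boundary
$M$ at $q$} if its boundary is a neighborhood of $q$ in $M$. It \emph{points
to} the class in $N_q:=T_q\C^n/T_qM$ of any of its inward tangent vectors at
$q$. A function on $M$ \emph{extends to $M'$} if it is the boundary value of a
continuous function on $M'$ which is CR in the interior.

\begin{Thm}\label{main}
Let $k\geq3$, and let $M\subset\C^n$ be a generic submanifold of class
$C^{k-1,1}$. Suppose that $M$ contains an analytic sector $A$ of angle
$\alpha>\frac1k$ with vertex $p$, and let $q\neq p$ be a point of
$A(\bar\Delta)$.

For every $C^{2+}$ manifold $M'$ with boundary $M$ at $q$ there is a $C^{2+}$
manifold $M''$ with boundary $M$ at $p$, such that every continuous CR function
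on $M$ which extends to $M'$ also extends to $M''$. If $M'_1,\dots,M'_\ell$
point to linearly independent directions of $N_q$, then the corresponding
$M''_1,\dots,M''_\ell$ can be chosen to point to linearly independent
directions of $N_p$.
\end{Thm}

This contains the main theorem of \cite{BP10}, where $M$ and $M'$ are
$C^{k+3}$, $M$ has weighted vanishing order $\geq k$, and $M''$ is $C^1$. (Its
cases $k<3$, if admitted, follow from the case $k=3$ above.) The vanishing we
need is forced by the presence of the sector. In particular, in a $C^\infty$
manifold every sector is a propagator. The counterexample of \cite{BP10} is of
class $C^{k-1,1}$ but not $C^k$.

In \S\ref{discs} we collect the standard facts on discs. In \S\ref{almost} we
prove propagation along almost attached discs, and in \S\ref{sector} we produce
such discs from the sector. The proof ends in \S\ref{conclusion}.

\section{Analytic discs with H\"older boundary}\label{discs}
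\subsection{The linear problem}
Fix $\beta=\frac1k$ and write $\tau=re^{i\theta}$. We denote by
$\|\cdot\|_\beta$ the norm of the Banach algebra $C^\beta=C^\beta(\partial\Delta)$,
and by $\Ob$ the subalgebra of functions which extend holomorphically to
$\Delta$. For real $g$, let $Sg$ be the holomorphic function with $\Im Sg=g$ on
$\partial\Delta$ and $\Re Sg(1)=0$. Privalov's theorem says that
$S:C^\sigma(\partial\Delta)\to C^\sigma(\bar\Delta)$ is bounded for
$0<\sigma<1$. We put
$$
\dot F=\lim_{r\to1^-}\frac{F(r)-F(1)}{1-r},\qquad
d\mu=\frac{d\theta}{\pi|1-e^{i\theta}|^2}.
$$

\begin{Lem}\label{linear}
There is $c>0$ with the following property. To each real $d\times d$ matrix
function $a$ with $\|a\|_\beta\leq c$ there corresponds a real matrix function
$G\in C^\beta$, depending on $a$ in a Lipschitz way, such that $G(1)=I$,
$B:=G(I-ia)\in\Ob$ and $\|B-I\|_\beta\leq\frac12$. If $F:\bar\Delta\to\C^d$ is
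H\"older continuous, holomorphic in $\Delta$, and
\begin{equation}\label{RH}
\Im F=a\Re F+g\quad\text{on }\partial\Delta,
\end{equation}
then
\begin{equation}\label{solution}
F=B^{-1}\big(S(Gg)+\mathrm{const}\big).
\end{equation}
If moreover $F(1)=0$, $\dot F$ exists and $g\in L^1(\mu)$, then
\begin{equation}\label{formula}
\Im\dot F-a(1)\Re\dot F=\int_{\partial\Delta}Gg\,d\mu.
\end{equation}
\end{Lem}

\begin{proof}
Solve $G=I-\Re S(Ga)$ by the Neumann series. Then $B=I-S(Ga)$, and the claims
on $G$ and $B$ hold for small $c$. Equation \eqref{RH} says that $\Im(BF)=Gg$
on $\partial\Delta$, which gives \eqref{solution}. By Poisson's formula,
$$
\frac{\Im(BF)(r)}{1-r}=\frac{1+r}{2\pi}\int_{-\pi}^{\pi}
\frac{Gg}{|e^{i\theta}-r|^2}\,d\theta.
$$
Letting $r\to1$, and using $|e^{i\theta}-1|\leq2|e^{i\theta}-r|$ and
$B(1)=I-ia(1)$, we get \eqref{formula}.
\end{proof}

\subsection{Attaching discs}
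We write $X=(x,w)$ and $U=\{|X|\leq R\}$, with $R$ as in the next statement.

\begin{Thm}[Baouendi--Treves \cite{BT81}]\label{BT}
There are $R>3$ and $\epsilon>0$, depending only on $n$, with the following
property. If $\|H\|_{C^2(U)}<\epsilon$, then every continuous CR function on
the graph $y=H(X)$, $X\in U$, is a uniform limit of holomorphic polynomials on
the part of the graph over $|X|\leq3$.
\end{Thm}

The constants are often left implicit. They come from the usual proof, which
integrates against a Gaussian kernel over the slices $\Im w=\mathrm{const}$ and
needs only that $H$ and $dH$ be small.

The next lemma is a weak form of Tumanov's results on Bishop's equation (see
\cite[Part IV]{MP06}). We include a proof because our discs are not small in
$C^1$.

\begin{Lem}\label{bishop}
The following holds if $\epsilon$ is small enough. Let
$\|H\|_{C^2(U)}<\epsilon$, let $\xi\in\R^d$ with $|\xi|<1$, and let $w\in\Ob$
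with $\|w\|_\beta<1$. There is a unique $z=x+iy\in\Ob$ such that
$$
\|x\|_\beta\leq2,\qquad x(1)=\xi,\qquad y=H(x,w)\ \text{ on }\partial\Delta,
$$
and it depends continuously on $(H,\xi,w)$. If $H$ is $C^{2+}$ and $w$ is
holomorphic near $\bar\Delta$, then the solution $z_s(\tau)$ with data
$(\xi+s',w+s'')$ is $C^{2+}$ in $(s,\tau)$ near $(0,1)$, where
$s=(s',s'')\in\R^d\times\C^{n-d}$ and $\tau\in\bar\Delta$.
\end{Lem}

\begin{proof}
For $f\in C^{1,1}(U)$ and $\|X\|_\beta,\|Y\|_\beta\leq3$, integration of $df$
along the segment from $Y$ to $X$ gives
\begin{equation}\label{lip}
\|f(X)-f(Y)\|_\beta\leq C\|f\|_{C^{1,1}}\|X-Y\|_\beta.
\end{equation}
Thus $x\mapsto\xi+\Re SH(x,w)$ is a contraction of the ball
$\|x\|_\beta\leq2$, and the first assertion follows. We also take $\epsilon$ so
small that $\|H_x(X)\|_\beta\leq c$ whenever $\|X\|_\beta\leq3$.

For the second assertion, ``H\"older'' will mean jointly H\"older in $\tau$ and
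the parameters, with some positive exponent. A function of exponent $2\sigma$
is a $\sigma$-H\"older function of the parameters with values in $C^\sigma$, so
$S$ preserves H\"older functions. Likewise, if $a$ is jointly Lipschitz, it is
a H\"older function of the parameters with values in $C^\beta$, and then so are
$G$ and $B^{-1}$. Hence \eqref{solution} shows:
\begin{itemize}
\item[$(*)$] if in \eqref{RH} $a$ is Lipschitz, $g$ is H\"older, and one of
$F(0)$, $F(1)$ is H\"older, then $F$ is H\"older.
\end{itemize}
Write $z=z_s$ and $X=(\Re z_s,w+s'')$, and abbreviate $w+s''$ to $w$. Let
$\partial$ be $\partial_\theta$ or a partial derivative in $s$, and let $D_t$
be the corresponding difference quotient; we regard the step $t$ as one more
parameter. Then $F=D_tz$ solves \eqref{RH} with
$$
a=\int_0^1H_x(X+\lambda tD_tX)\,d\lambda,\qquad
g=\int_0^1H_w(X+\lambda tD_tX)\,d\lambda\cdot D_tw,
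$$
where $H_w$ is the real differential in $w$. One value of $F$ is known. If
$\partial=\partial_\theta$, then $F(0)=0$. Otherwise $F(1)=D_t(z_s(1))$, and
$z_s(1)$ is an explicit $C^{2+}$ function of $s$. As $g$ is bounded in
$C^\beta$, \eqref{solution} shows that $D_tz$ is bounded, so $z$ is Lipschitz
in $(s,\theta)$. Then $a$ and $g$ are Lipschitz, and $D_tz$ is H\"older by
$(*)$. Letting $t\to0$, we find that $\partial z$ exists, is H\"older, and
solves
$$
\Im\partial z=H_x(X)\Re\partial z+H_w(X)\partial w.
$$
The coefficients $H_x(X)$ and $H_w(X)$ now have H\"older first derivatives. So
any difference quotient of $\partial z$ solves \eqref{RH} with $a=H_x(X)$ and a
H\"older $g$, and its value at $0$ or at $1$ is known as before. By $(*)$ the
second derivatives in $(s,\theta)$ exist and are H\"older on $\bar\Delta$.
Finally, $r\partial_r=-i\partial_\theta$ on holomorphic functions.
\end{proof}

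We fix $\epsilon$ from now on. A \emph{chart} is a system of holomorphic
coordinates in which a piece of $M$ is the graph of a function $h$ with
$\|h\|_{C^2(U)}<\epsilon$. Coordinates with $h(0)=0$ and $dh(0)=0$ become a
chart after a dilation. In a chart, $d\rho$ identifies each normal space with
$\R^d$.

\section{Propagation along almost attached discs}\label{almost}

\begin{Def}\label{prop}
Extendibility \emph{propagates from $q_0$ to $p_0$} if there is a linear
isomorphism $\Pi:N_{q_0}\to N_{p_0}$ with the following property. Let $M'$ be a
$C^{2+}$ manifold with boundary $M$ at $q_0$, pointing to $v$. Then there are
$C^{2+}$ manifolds $M''$ with boundary $M$ at $p_0$, pointing to vectors
arbitrarily close to $\Pi v$, such that every continuous CR function on $M$
which extends to $M'$ also extends to $M''$.
\end{Def}

This relation is reflexive and transitive.

\begin{Pro}\label{step}
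In a chart, let $A_0=(z_0,w_0)\in\Ob$ map $\partial\Delta$ injectively into
$M$, with $\|A_0\|_\beta<1$. Let $w_\nu$ be holomorphic near $\bar\Delta$, with
$w_\nu(1)=w_0(1)$ and $w_\nu\to w_0$ in $C^\beta$. Suppose that the discs
$A_\nu=(z_0,w_\nu)$ satisfy
\begin{equation}\label{hyp}
\dot A_\nu\text{ exists and is tangent to }M,\qquad
\int_{\partial\Delta}|\rho(A_\nu)|\,d\mu\to0.
\end{equation}
Then extendibility propagates from $q_0=A_0(-1)$ to $p_0=A_0(1)$.
\end{Pro}

\begin{proof}
Put $x_0=\Re z_0$ and $X_0=(x_0,w_0)$. Let $G_0$ be the matrix which
Lemma~\ref{linear} associates to $h_x(X_0)$, and let $\Pi=G_0(-1)$. It is
invertible, since $|G_0-I|\leq\frac12$. Let $M'$ point to $v$, and let
$0<\delta<|\Pi v|$.

\smallskip
\emph{(a) The bump.} The function $X$ and a defining function $t$ of the
boundary are coordinates on $M'$ near $q_0$. So $M'$ is given there by
$y=h(X)+e(X,t)$ for small $t\geq0$, where $e$ is $C^{2+}$, $e(X,0)=0$, and we
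may assume $e_t(X_0(-1),0)=v$. Take a smooth function $\chi(X)\geq0$, positive
at $X_0(-1)$. Since $X_0$ is injective on $\partial\Delta$, we can take its
support so small that $X_0(1)\notin\supp\chi$ and
\begin{equation}\label{close}
|G_0(\tau)\,e_t(X_0(\tau),0)-\Pi v|<\delta
\quad\text{whenever }X_0(\tau)\in\supp\chi.
\end{equation}
Let $\eta_\nu>0$ tend to $0$ so slowly that
$\int|\rho(A_\nu)|\,d\mu=o(\eta_\nu)$. Put $b_\nu(X)=e(X,\eta_\nu\chi(X))$,
extended by $0$. Then $b_\nu\to0$ in $C^2$, and
$b_\nu/\eta_\nu\to\chi\,e_t(\cdot,0)$ uniformly. For large $\nu$ the graph
$M_\nu$ of $h+b_\nu$ lies in $M\cup M'$, and it coincides with $M$ near $p_0$.

\smallskip
\emph{(b) The radial derivative.} For large $\nu$, Lemma~\ref{bishop} gives a
disc $E_\nu=(z_\nu,w_\nu)$ attached to $M_\nu$, with $E_\nu(1)=p_0$ and
$z_\nu\to z_0$ in $C^\beta$. Put $X_\nu=(\Re z_\nu,w_\nu)$ and $F=z_\nu-z_0$.
On $\partial\Delta$ we have
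$$
\Im F=\big[h(X_\nu)-h(x_0,w_\nu)\big]+b_\nu(X_\nu)-\rho(A_\nu).
$$
This is \eqref{RH} with
$$
a=\int_0^1h_x(x_0+\lambda\Re F,w_\nu)\,d\lambda,\qquad
g=b_\nu(X_\nu)-\rho(A_\nu).
$$
By \eqref{lip} applied to $h_x$, we have $a\to h_x(X_0)$ in $C^\beta$, so the
associated matrices $G_\nu$ tend to $G_0$. The functions $b_\nu(X_\nu)$ vanish
on a fixed neighborhood of $\tau=1$. Since $F(1)=0$, the left side of
\eqref{formula} is $d\rho(\dot E_\nu-\dot A_\nu)$, which equals
$d\rho(\dot E_\nu)$ by \eqref{hyp}. Therefore
$$
\frac{d\rho(\dot E_\nu)}{\eta_\nu}
=\int G_\nu\,\frac{b_\nu(X_\nu)-\rho(A_\nu)}{\eta_\nu}\,d\mu
\ \longrightarrow\ \int\chi(X_0)\,G_0\,e_t(X_0,0)\,d\mu.
$$
Let $\kappa=\int\chi(X_0)\,d\mu\in(0,\infty)$. By \eqref{close}, for large $\nu$
the vector $v''=d\rho(\dot E_\nu)/(\kappa\eta_\nu)$ satisfies
$|v''-\Pi v|<\delta$. In particular $v''\neq0$. We fix such a $\nu$.

\smallskip
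\emph{(c) The manifold $M''$.} Lemma~\ref{bishop} includes $E_\nu$ in a family
of discs $E_{\nu,s}$ attached to $M_\nu$, and the map
$\Phi(s,r)=E_{\nu,s}(r)$ is $C^{2+}$ near $(0,1)$. Now $\Phi(\cdot,1)$
parametrizes $M$ near $p_0$, and $-\partial_r\Phi(0,1)=\dot E_\nu$ is not
tangent to $M$. So $\Phi$ embeds a neighborhood of $(0,1)$ in $\{r\leq1\}$. The
image is a $C^{2+}$ manifold $M''$ with boundary $M$ at $p_0$, pointing to
$v''$.

Let $f$ be a continuous CR function on $M$ which extends to $M'$. Then $f$ is
CR on $M_\nu$. Indeed, near $\supp\chi$ the manifold $M_\nu$ is the $C^2$ limit,
as $t\to0^+$, of the graphs $y=h+e(X,\eta_\nu\chi+t)$. These lie in the
interior of $M'$, where $f$ is locally a limit of polynomials. So $f$ is CR on
them, and the weak CR equations pass to the limit. By Theorem~\ref{BT} there
are polynomials converging to $f$ uniformly on the boundaries of all the discs
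$E_{\nu,s}$. By the maximum principle they converge uniformly on $M''$, and the
limit extends $f$.
\end{proof}

\section{Approximation of the sector by almost attached discs}\label{sector}
Let $A$ be the sector of Theorem~\ref{main}. After a linear change of $w$ we
may assume $w_o=(1,0,\dots,0)$. Fix $\alpha'$ with
$\frac1k<\alpha'<\min(\alpha,1)$, and consider a small convex sector
$$
\Sigma=\{\zeta\in\C:\ |\zeta|\leq\zeta_o,\ |\arg\zeta|\leq\alpha'\pi/2\}.
$$
For $\zeta\in\Sigma\setminus\{0\}$ the point $1-\zeta^{1/\alpha}$ lies in
$\Delta$, and $A(1-\zeta^{1/\alpha})=(\varphi(\zeta),\zeta w_o)$. The function
$\varphi$ is holomorphic near $\Sigma\setminus\{0\}$ and continuous on
$\Sigma$, with $\varphi(0)=0$.

\begin{Lem}\label{flat}
There is a chart centered at $p$, with $dh(0)=0$, in which $\varphi$ is
Lipschitz and
$$
\varphi(\zeta)=O(|\zeta|^k)\ \text{ for }\zeta\in\Sigma,\qquad
h(0,\zeta w_o)=O(|\zeta|^k)\ \text{ for }\zeta\in\C.
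$$
\end{Lem}

\begin{proof}
Applying $\partial_\zeta$ to $\Im\varphi=h(\Re\varphi,\zeta w_o)$ gives
$$
\varphi'=2i(I-ih_x)^{-1}\partial_{w_1}h=:\Lambda(\varphi,\zeta),
$$
where $\Lambda$ is $C^{k-2,1}$ near $0$ and $\Lambda(0)=0$. Hence $\varphi$ is
Lipschitz on $\Sigma$. Differentiating this equation repeatedly, we see that
$\varphi',\dots,\varphi^{(k-1)}$ are Lipschitz too. By Taylor's formula,
$\varphi=P+O(|\zeta|^k)$ for a holomorphic polynomial $P$ with $P(0)=P'(0)=0$.
Replace $z$ by $z-P(w_1)$. The new $h$ is still $C^{k-1,1}$, with $h(0)=0$ and
$dh(0)=0$, and now $\varphi=O(|\zeta|^k)$.

It follows that $h(0,\zeta w_o)=\Im\varphi+O(|\varphi|)=O(|\zeta|^k)$ on
$\Sigma$. The Taylor polynomial of degree $k-1$ of $h(0,\zeta w_o)$ is then
$O(|\zeta|^k)$ on an open angle, so it vanishes. This proves the second
estimate, and a dilation gives the chart.
\end{proof}

\begin{Pro}\label{vertex}
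Extendibility propagates to $p$ from some point of $A(\Delta)$.
\end{Pro}

\begin{proof}
We work in the chart of Lemma~\ref{flat}. For small $\lambda>0$ put
$$
w_0(\tau)=\lambda(1-\tau)^{\alpha'}w_o,\qquad
z_0(\tau)=\varphi\big(\lambda(1-\tau)^{\alpha'}\big).
$$
The disc $A_0=(z_0,w_0)$ is injective and contained in $M$. It satisfies
$\|A_0\|_\beta<1$, $A_0(1)=p$ and $A_0(-1)\in A(\Delta)$. With
$r_\nu=1-\frac1\nu$, put
$$
w_\nu(\tau)=w_0(r_\nu\tau)-w_0(r_\nu).
$$
These functions vanish at $1$, are bounded in $C^{\alpha'}$ and converge
uniformly to $w_0$. So they converge in $C^\beta$, and
$|w_\nu|\leq C|1-\tau|^{\alpha'}$.

We check \eqref{hyp} for $A_\nu=(z_0,w_\nu)$. By Lemma~\ref{flat},
$|z_0|\leq C|1-\tau|^{k\alpha'}$. As $k\alpha'>1$, we get $\dot z_0=0$, so
$\dot A_\nu=(0,\dot w_\nu)$ is tangent to $M$. By the same lemma,
$$
|\rho(A_\nu)|\leq C|z_0|+|h(0,w_\nu)|\leq C|1-\tau|^{k\alpha'},
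$$
with $C$ independent of $\nu$. The right side is $\mu$-integrable, again
because $k\alpha'>1$, and $\rho(A_\nu)\to\rho(A_0)=0$ pointwise. Dominated
convergence gives \eqref{hyp}, and Proposition~\ref{step} applies.
\end{proof}

\section{End of proof of Theorem~\ref{main}}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tau_0\in\Delta$, and take a chart centered at $A(\tau_0)$. Note that
$A'(\tau_0)\neq0$. For distinct $\tau_1,\tau_2$ close to $\tau_0$, the disc
$$
A_0(\tau)=A\Big(\frac{\tau_1+\tau_2}2+\frac{\tau_2-\tau_1}2\,\tau\Big)
$$
is injective, holomorphic near $\bar\Delta$ and contained in $M$, and
$\|A_0\|_\beta<1$. So \eqref{hyp} holds trivially with $w_\nu=w_0$, and
extendibility propagates from $A(\tau_1)$ to $A(\tau_2)$. Since $\Delta$ is
connected, it propagates between any two points of $A(\Delta)$. By
Proposition~\ref{vertex}, it propagates from every point of $A(\Delta)$ to $p$.

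The manifolds $M'_j$ have boundary $M$ at all points of $M$ near $q$, and their
directions remain linearly independent there. We may therefore assume that
$q\in A(\Delta)$. Let $v_1,\dots,v_\ell$ be these directions, and let
$\Pi:N_q\to N_p$ be the isomorphism of Definition~\ref{prop}. We obtain
manifolds $M''_j$ with the required extension property, pointing to vectors as
close as we wish to $\Pi v_1,\dots,\Pi v_\ell$. These vectors are linearly
independent if they are close enough.
\end{proof}

\begin{Rem}
The proof also locates the direction of $M''$, because $\Pi$ is the product of
the matrices $G_0(-1)$ along a finite chain of discs. For a hypersurface each
factor is a positive number, so $M'$ and $M''$ lie on the same side of $M$.
\end{Rem}

\begin{thebibliography}{MP06}
\bibitem[BT81]{BT81} M.~S. Baouendi and F. Treves, \emph{A property of the
functions and distributions annihilated by a locally integrable system of
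complex vector fields}, Ann. of Math. \textbf{113} (1981), 387--421.

\bibitem[BP10]{BP10} L. Baracco and S. Pinton, \emph{Propagation of CR
extendibility at the vertex of a complex sector}, arXiv:1011.4451 (2010).

\bibitem[BZ05]{BZ05} L. Baracco and G. Zampieri, \emph{CR extension from
manifolds of higher type}, arXiv:math/0505346 (2005).

\bibitem[HT83]{HT83} N. Hanges and F. Treves, \emph{Propagation of holomorphic
extendability of CR functions}, Math. Ann. \textbf{263} (1983), 157--177.

\bibitem[MP06]{MP06} J. Merker and E. Porten, \emph{Holomorphic extension of CR
functions, envelopes of holomorphy, and removable singularities}, Int. Math.
Res. Surv. (2006), Art. ID 28295.

\bibitem[P13]{P13} S. Pinton, \emph{Propagation at the vertex of a sector},
arXiv:1307.2865 (2013).

\bibitem[T94]{T94} A. Tumanov, \emph{Connections and propagation of analyticity
for CR functions}, Duke Math. J. \textbf{73} (1994), 1--24.

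\bibitem[ZZ04]{ZZ04} D. Zaitsev and G. Zampieri, \emph{Extension of
CR-functions into weighted wedges through families of nonsmooth analytic
discs}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1443--1462.
\end{thebibliography}
\end{document}
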